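\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\vl}{v_{\mathrm{low}}}
\newcommand{\vu}{v_{\mathrm{up}}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Painlev\'e asymptotics by Taylor's formula]{Painlev\'e asymptotics for the Sasa--Satsuma equation by Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Lenells showed that solitonless Schwartz solutions of the Sasa--Satsuma equation have a complete expansion in powers of $t^{-1/3}$ in the sector $|x|\le Mt^{1/3}$, led by a modified Painlev\'e II transcendent. We give a short proof which uses no steepest descent analysis. In self-similar variables, the Marchenko operator is skew-adjoint and depends smoothly on $\epsilon=(3t)^{-1/3}$, even at $\epsilon=0$. The expansion is Taylor's formula in $\epsilon$, and it holds on the whole half-line $x\le Mt^{1/3}$.
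\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large time behavior of solutions of the Sasa--Satsuma equation \cite{SS}
\begin{equation}\label{ss}
u_t-u_{xxx}-6|u|^2u_x-3u(|u|^2)_x=0
\end{equation}
whose initial data lie in the Schwartz class. Huang and Lenells \cite{HL} proved that, in the absence of solitons,
\begin{equation}\label{series}
u(x,t)\sim\sum_{j=1}^\infty\frac{u_j(y)}{t^{j/3}},\qquad y=\frac{x}{(3t)^{1/3}},\quad t\to\infty,
\end{equation}
uniformly for $|x|\le Mt^{1/3}$. The coefficients are smooth, and $u_1$ is a constant multiple of a solution $u_P$ of the modified Painlev\'e II equation
\begin{equation}\label{PII}
u_P''+yu_P+2|u_P|^2u_P=0.
\end{equation}
Moreover, $u_P$ has constant phase. Our purpose is to give an elementary proof of these results.

The idea is as follows. Put $\epsilon=(3t)^{-1/3}$. After rescaling, $u/\epsilon$ is obtained by solving a Marchenko equation on the half-line $\xi\ge0$ with kernel
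\[
F_{y,\epsilon}(\xi)=\int_\R g(\sigma)\Ai(\xi-y+\epsilon\sigma)\,d\sigma,
\]
where $g$ is the Fourier transform of the reflection coefficient. This kernel is smooth in $\epsilon$ across $\epsilon=0$, and it decays in $\xi$ because the Airy function does. The integral operator $H$ in the Marchenko equation is skew-adjoint, so $\|(1-H)^{-1}\|\le1$ whatever the size of the data. Hence $u/\epsilon$ is a smooth function of $(y,\epsilon)$, and \eqref{series} is its Taylor series at $\epsilon=0$. The phase of $u_1$ is constant because $F_{y,0}$ is a constant vector times a real function.

The proof in \cite{HL} uses the Deift--Zhou method \cite{DZ} in the all-order form developed by Charlier and Lenells \cite{CL} for the mKdV equation. It requires an analytic approximation of the reflection coefficient, a contour deformation, a $t$-dependent local model, and expansions of both this model and a small-norm Riemann--Hilbert (RH) problem. The two signs of $x$ are handled separately. None of these steps occurs below, and no result of \cite{HL} or \cite{CL} is used. Steepest descent also gives the analogous expansion for the mKdV hierarchy \cite{HZ}. Xun and Fan \cite{XF} obtained the leading term for \eqref{ss} by the $\bar\partial$ method, allowing solitons. For the oscillatory sector, about which our argument says nothing, see \cite{GL}.

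The tools we use are classical, and the closest precedent is the work of Ablowitz and Segur. They analyzed the similarity region of KdV formally, starting from the Marchenko equation \cite{AS1}, and showed that the Marchenko equation with Airy kernel linearizes Painlev\'e II \cite{AS2}; see also \cite{SA}. Schuur \cite{Sch} used the Marchenko equation for rigorous long-time estimates on half-lines reaching into this region. Hankel operator formulations of inverse scattering are developed in \cite{P,GR,BM}, and Airy kernels for matrix mKdV equations appear in \cite{DFS}. Lemma \ref{RHlemma} is a version of the known correspondence between matrix Hankel operators and RH problems, for which see Bertola and Cafasso \cite{BC}. What we add is the observation that smoothness in $\epsilon$ gives the entire expansion, with error bounds, in one step.

Section \ref{mainsec} states the three theorems of \cite{HL}, the main one being Theorem \ref{th2}. Section \ref{marsec} contains two lemmas on the Marchenko equation, from which the expansion is deduced in Section \ref{th2sec}. The Painlev\'e transcendent is treated in Appendix \ref{app}. To make the paper self-contained, Sections \ref{th1sec} and \ref{th3sec} give short proofs of the two supporting theorems on the inverse and direct scattering transforms.

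\section{Main results}\label{mainsec}

We write $A^\dagger$ for the conjugate transpose of $A$, and set $\Lambda=\diag(1,1,-1)$. Matrices of size $3\times3$ are split into blocks of sizes $2$ and $1$. A smooth function $u(x,t)$ has \emph{rapid decay} if every $x^n\partial_x^j\partial_t^lu$ is bounded for $x\in\R$ and $t$ in compact sets.

The first theorem produces a solution of \eqref{ss} from a reflection coefficient.

\begin{theorem}[Construction of solutions]\label{th1}
Given $\rho_1\in\Sch(\R)$, form the row vectors
\[
\rho(k)=\big(\rho_1(k),\,\overline{\rho_1(-k)}\big),\qquad r(x,t,k)=\rho(k)e^{2ikx-8ik^3t}.
\]
For every $(x,t)\in\R^2$, exactly one $3\times3$ matrix function $m(x,t,k)$ has the following properties:
\begin{itemize}
\item it is analytic in $k\in\C\setminus\R$ and continuous up to $\R$ from each side;
\item $m_+=m_-v$ on $\R$, where $v=\begin{pmatrix}I&r^\dagger\\ r&1+rr^\dagger\end{pmatrix}$;
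\item $m=I+O(k^{-1})$ as $k\to\infty$.
\end{itemize}
The limit
\begin{equation}\label{udef}
u(x,t)=2i\lim_{k\to\infty}k\,m_{13}(x,t,k)
\end{equation}
exists and is a smooth solution of \eqref{ss} on $\R^2$ with rapid decay.
\end{theorem}

The second theorem is the main result. Taking $n=0$ and $|x|\le Mt^{1/3}$ gives \cite[Theorem 2]{HL}.

\begin{theorem}[Asymptotics of constructed solutions]\label{th2}
Let $\rho_1\in\Sch(\R)$, let $u$ be given by \eqref{udef}, and put $y=x/(3t)^{1/3}$. There are functions $u_j\in C^\infty(\R)$ such that, for all $M>0$, $N\ge1$ and $n\ge0$,
\begin{equation}\label{expansion}
u(x,t)=\sum_{j=1}^N\frac{u_j(y)}{t^{j/3}}+O\bigg(\frac{t^{-(N+1)/3}}{(1+|y|)^{n}}\bigg)
\end{equation}
uniformly for $t\ge1$ and $x\le Mt^{1/3}$. The first coefficient is
\begin{equation}\label{u1}
u_1(y)=\frac{i\,u_P(y;s)}{3^{1/3}\sqrt2},\qquad s=\rho_1(0),
\end{equation}
where $u_P(\cdot\,;s)$ is the smooth solution of \eqref{PII} defined by the RH problem of Lemma \ref{Plemma}. It has constant phase: $u_1(y)\in\bar s\,\R$ for all $y\in\R$.
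\end{theorem}

\begin{remark}[Constant phase]
As in the proof given in \cite{HL}, constant phase means that $u_1$ is a fixed complex number times a real function. The real function may change sign.
\end{remark}

The third theorem transfers the result to the initial-value problem. For $u_0\in\Sch(\R)$, let
\begin{equation}\label{U0}
\U_0=\begin{pmatrix}0&0&u_0\\0&0&\bar u_0\\-\bar u_0&-u_0&0\end{pmatrix}.
\end{equation}
Write $e^{\lambda\hat\Lambda}A=e^{\lambda\Lambda}Ae^{-\lambda\Lambda}$. For real $k$, define $X$ and the scattering matrix $S$ by
\begin{equation}\label{XS}
\begin{aligned}
X(x,k)&=I-\int_x^\infty e^{ik(x'-x)\hat\Lambda}(\U_0X)(x',k)\,dx',\\
S(k)&=I-\int_\R e^{ikx\hat\Lambda}(\U_0X)(x,k)\,dx .
\end{aligned}
\end{equation}
The entry $S_{33}$ extends analytically to the upper half-plane (see Section \ref{th3sec}).

\begin{theorem}[Asymptotics for the initial-value problem]\label{th3}
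Let $u_0\in\Sch(\R)$, and assume that $S_{33}$ has no zeros in $\im k\ge0$. Then $\rho_1=\overline{S_{13}}/\overline{S_{33}}$ is a Schwartz function. The associated function \eqref{udef} is the only smooth solution of \eqref{ss} with rapid decay and $u(\cdot,0)=u_0$. In particular, this solution satisfies \eqref{expansion} and \eqref{u1}.
\end{theorem}

\section{Marchenko equation}\label{marsec}

Let $\Sch_+$ be the space of Schwartz functions $F:[0,\infty)\to\C^{1\times2}$. Let $L^2_+$ be the Hilbert space of $3\times3$ matrix functions on $[0,\infty)$ with inner product $\int\tr(KL^\dagger)$. For $F\in\Sch_+$, put
\[
\Omega=\begin{pmatrix}0&-F^\dagger\\F&0\end{pmatrix},\qquad
(HK)(\xi)=\int_0^\infty K(\eta)\,\Omega(\xi+\eta)\,d\eta .
\]
The Marchenko equation is
\begin{equation}\label{mar}
K=\Omega+HK .
\end{equation}
We regard $\Sch_+$ as a real normed space with
\[
\|F\|=|F(0)|+\|F\|_{L^2}+\|H\|_{L^2_+\to L^2_+}.
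\]
Young's inequality gives $\|H\|\le\|\Omega\|_{L^1}$, so
\begin{equation}\label{norm1}
\|F\|\le C\sup_{\xi\ge0}\,(1+\xi)^2|F(\xi)| .
\end{equation}

\begin{lemma}[Solvability and smoothness]\label{marlemma}
For every $F\in\Sch_+$, equation \eqref{mar} has a unique solution $K\in L^2_+$, and $K$ is a Schwartz function on $[0,\infty)$. The functional
\[
\Phi(F)=K_{13}(0)
\]
is $C^\infty$ on $(\Sch_+,\|\cdot\|)$ and vanishes at $0$. Each of its derivatives is bounded on bounded sets.
\end{lemma}

\begin{proof}
Since $\Omega^\dagger=-\Omega$, the bounded operator $H$ is skew-adjoint. Hence $R=(1-H)^{-1}$ exists, $\|R\|\le1$, and $K=R\Omega$ is the unique solution. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|(HK)^{(j)}(\xi)|\le\|K\|_{L^2}\,\|\Omega^{(j)}\|_{L^2(\xi,\infty)},
\end{equation}
so \eqref{mar} shows that $K$ is Schwartz. Evaluating \eqref{mar} at $\xi=0$ gives
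\[
\Phi(F)=\Omega_{13}(0)+\int_0^\infty\big((R\Omega)(\eta)\,\Omega(\eta)\big)_{13}\,d\eta .
\]
Here $\Omega(0)$, $\Omega$ and $H$ are bounded real-linear functions of $F$, and $dR=R\,(dH)\,R$. Repeated differentiation and the bound $\|R\|\le1$ give the remaining claims.
\end{proof}

We next show that $\Phi$ computes both $u$ and $u_P$. Let $P_2$ be the union of the rays $\arg k=-5\pi/6$ and $\arg k=-\pi/6$, and let $P_1=\overline{P_2}$ be its mirror image in $\R$. All contours are oriented from left to right, so that $m_+$ is the boundary value from above.

We need two standard facts about the Airy function \cite[\S\S9.5, 9.7]{DLMF}. First,
\begin{equation}\label{airy}
\Ai(w)=\frac1\pi\int e^{-2i(wz+4z^3/3)}\,dz,\qquad w\in\R,
\end{equation}
where the integral is taken over $P_2$, or over $\R$ as the Fourier transform of a tempered distribution. Second, $\Ai^{(j)}(w)$ is real, is $O((1+|w|)^j)$ on $\R$, and decays faster than any power as $w\to+\infty$.

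Consider a contour $\Sigma$ and a row vector $r:\Sigma\to\C^{1\times2}$ of one of two types:
\begin{enumerate}[(I)]
\item $\Sigma=\R$ and $r$ is any Schwartz function;
\item $\Sigma=P_2$ and $r(k)=c\,e^{2i(yk-4k^3/3)}$, with $c\in\C^{1\times2}$ and $y\in\R$.
\end{enumerate}
Put $r^*(k)=r(\bar k)^\dagger$ for $k\in\bar\Sigma$, and
\[
\vl=\begin{pmatrix}I&0\\r&1\end{pmatrix},\qquad \vu=\begin{pmatrix}I&r^*\\0&1\end{pmatrix}.
\]
For type (I), let $v=\vl\vu$ on $\R$; this has the form in Theorem \ref{th1}. For type (II), let $v=\vl$ on $P_2$ and $v=\vu$ on $P_1$. The RH problem for $(\Sigma,r)$ asks for a bounded analytic function $m$ on $\C\setminus(\Sigma\cup\bar\Sigma)$, with $m=I+O(k^{-1})$ at infinity, whose boundary values are continuous and satisfy $m_+=m_-v$. In type (II), the origin is excluded from the last condition.

Define
\begin{equation}\label{Fdef}
F(\xi)=\frac1\pi\int_\Sigma r(z)e^{-2iz\xi}\,dz,\qquad\xi\ge0 .
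\end{equation}
Then $F\in\Sch_+$. Indeed, $F$ is the Fourier transform of a Schwartz function in type (I), and $F(\xi)=c\Ai(\xi-y)$ in type (II).

\begin{lemma}[Solution of the RH problems]\label{RHlemma}
For either type, the RH problem has a unique solution. It has an expansion $m\sim I+\sum_{j\ge1}m_jk^{-j}$ as $k\to\infty$, uniformly in $\arg k$, and $2i(m_1)_{13}=\Phi(F)$.
\end{lemma}

\begin{proof}
Since $\det v=1$, Liouville's theorem gives $\det m=1$ for every solution. Applied to the quotient of two solutions, it then gives uniqueness.

For existence, let $K$ solve \eqref{mar}. Separate the first two columns from the third by writing $K=(A,B)$ and $I=(E,e_3)$. Set
\[
a(k)=E+\int_0^\infty A(\xi)e^{2ik\xi}\,d\xi,\qquad
b(k)=e_3+\int_0^\infty B(\xi)e^{-2ik\xi}\,d\xi,
\]
for $\im k\ge0$ and $\im k\le0$, respectively. These functions and all their derivatives are bounded. Inserting \eqref{Fdef} into \eqref{mar} gives
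\begin{equation}\label{AB}
A(\xi)=\frac1\pi\int_\Sigma(br)(z)e^{-2iz\xi}\,dz,\qquad
B(\xi)=-\frac1\pi\int_{\bar\Sigma}(ar^*)(z)e^{2iz\xi}\,dz .
\end{equation}
Define
\begin{equation}\label{mformula}
m(k)=I+\frac1{2\pi i}\bigg(\int_\Sigma\frac{(br)(z)}{z-k}\,dz,\ \int_{\bar\Sigma}\frac{(ar^*)(z)}{z-k}\,dz\bigg).
\end{equation}
The densities are continuous, piecewise smooth, and rapidly decreasing together with their derivatives. By the Plemelj--Privalov theorem \cite{M}, the Cauchy integral of such a density is bounded and continuous up to the contour from each side, and its jump equals the density. Expanding $(z-k)^{-1}$ in a finite geometric series gives the expansion at infinity. By \eqref{AB}, its first coefficient is $m_1=\frac1{2i}(-A(0),B(0))$. Thus $2i(m_1)_{13}=K_{13}(0)$.

It remains to check the jump. For $z\in\Sigma$ and $\im k>0$,
\[
\frac1{2\pi i(z-k)}=\frac1\pi\int_0^\infty e^{2i(k-z)\xi}\,d\xi .
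\]
Together with \eqref{AB}, this shows that the first two columns of $m$ equal $a$ in the upper half-plane. The conjugate identity shows that the third column equals $b$ in the lower half-plane. In type (I) it follows that
\[
m_+=(a,\,b+ar^*)=(a,b)\,\vu,\qquad m_-=(a-br,\,b)=(a,b)\,\vl^{-1},
\]
so $m_+=m_-v$. In type (II), the jump $m_+-m_-$ equals $(br,0)=m_-(\vl-I)$ on $P_2$, and $(0,ar^*)=m_-(\vu-I)$ on $P_1$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{th1sec}

Lemma \ref{RHlemma} gives the existence and uniqueness of $m$, and the existence of the limit \eqref{udef}.

\subsection{Smoothness and decay}
For data of type (I), $H$ is a truncated convolution composed with a reflection. Plancherel's theorem therefore gives $\|H\|\le C\|r\|_{L^\infty}$, and hence
\begin{equation}\label{norm2}
\|F\|\le C\big(\|r\|_{L^1}+\|r\|_{L^\infty}\big).
\end{equation}
For $h\in\R$, consider
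\[
r_h(k)=e^{-2ihx}r(x,t,k+h)=e^{2ikx}\rho(k+h)e^{-8i(k+h)^3t},
\]
and let $F_h$ be the corresponding kernel \eqref{Fdef}. The RH problem for $r_h$ is solved by $Dm(x,t,k+h)D^{-1}$, where $D=\diag(1,1,e^{-2ihx})$. Thus
\[
\Phi(F_h)=e^{2ihx}u(x,t).
\]
Every derivative of $r_h$ in $(x,t,h)$ is bounded in $L^1\cap L^\infty$ for $x\in\R$ and bounded $t,h$. By \eqref{norm2} and Lemma \ref{marlemma}, the function $e^{2ihx}u(x,t)$ is smooth, and all its derivatives are bounded on such sets. Differentiating $n$ times at $h=0$, we see that $\partial_x^j\partial_t^l(x^nu)$ is bounded. So $u$ has rapid decay.

\subsection{The differential equation}
We use the standard dressing argument and the recursion of \cite{AKNS}. By \eqref{mar} and \eqref{CS}, the kernel $K$ is a smooth function of $(x,t)$ with values in the Schwartz class. The same then holds for the densities in \eqref{mformula}. Hence $m$, its boundary values and its expansion may be differentiated in $x$ and $t$.

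Let $\mathcal A$ be the permutation matrix exchanging the first two coordinates. For real $k$ we have $v(k)=v(k)^\dagger=\mathcal A\overline{v(-k)}\mathcal A$. By uniqueness,
\[
m(k)=\big(m(\bar k)^\dagger\big)^{-1}=\mathcal A\,\overline{m(-\bar k)}\,\mathcal A .
\]
Therefore $\U=i[\Lambda,m_1]$ has the form \eqref{U0}, with $u$ in place of $u_0$.

Put $\psi=me^{-i(kx-4k^3t)\Lambda}$ and
\[
Q=\psi\Lambda\psi^{-1}=m\Lambda m^{-1}\sim\Lambda+\sum_{j\ge1}Q_jk^{-j},\qquad Q_1=i\U .
\]
The jump matrix of $\psi$ does not depend on $x$ or $t$. Hence
\[
\psi_x\psi^{-1}=m_xm^{-1}-ikQ,\qquad\psi_t\psi^{-1}=m_tm^{-1}+4ik^3Q
\]
are entire in $k$, and so are polynomials. The first equals $-ik\Lambda+\U$. The coefficient of $k^{-1}$ in the second must vanish, so $\partial_tm_1=-4iQ_4$ and $\U_t=4[\Lambda,Q_4]$.

Let the superscripts $d$ and $o$ denote the block diagonal and block off-diagonal parts of a matrix. The identities $Q_x=[-ik\Lambda+\U,Q]$ and $Q^2=I$ give
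\[
2i\Lambda Q_{j+1}^o=[\U,Q_j^d]-\partial_xQ_j^o,\qquad 2\Lambda Q_j^d=-\sum_{l=1}^{j-1}Q_lQ_{j-l}.
\]
Using $\Lambda\U=-\U\Lambda$, we find
\[
Q_2=\tfrac12\Lambda(\U^2-\U_x),\qquad Q_3=\tfrac i4\big(2\U^3-\U_{xx}+[\U_x,\U]\big).
\]
Consequently,
\[
\U_t=8\Lambda Q_4^o=[\U,[\U_x,\U]]+(\U_{xx}-2\U^3)_x=\U_{xxx}-3\U^2\U_x-3\U_x\U^2 .
\]
The $(1,3)$ entry of this identity is \eqref{ss}. \qed

\section{Proof of Theorem \ref{th2}}\label{th2sec}

\subsection{Rescaling}
Let $\epsilon=(3t)^{-1/3}$, so that $y=\epsilon x$. The function $z\mapsto m(x,t,\epsilon z)$ solves the RH problem of type (I) with
\[
r(z)=\rho(\epsilon z)e^{2i(yz-4z^3/3)} .
\]
Write $\rho(k)=\int_\R g(\sigma)e^{-2ik\sigma}\,d\sigma$, where $g$ is a Schwartz function. By \eqref{airy} and the convolution theorem, the kernel \eqref{Fdef} of this problem is
\begin{equation}\label{kernel}
F_{y,\epsilon}(\xi)=\int_\R g(\sigma)\Ai(\xi-y+\epsilon\sigma)\,d\sigma .
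\end{equation}
Lemma \ref{RHlemma} now gives the exact formula
\begin{equation}\label{exact}
u(x,t)=\epsilon\,W(y,\epsilon),\qquad W(y,\epsilon)=\Phi(F_{y,\epsilon}).
\end{equation}
We use \eqref{kernel} to define $F_{y,\epsilon}$ and $W$ for all $y\in\R$ and $|\epsilon|\le1$.

\subsection{Smoothness in $\epsilon$}

\begin{lemma}\label{smooth}
The function $W$ is smooth on $\R\times[-1,1]$. For all $M>0$ and $j,l,n\ge0$,
\[
|\partial_y^j\partial_\epsilon^lW(y,\epsilon)|\le C(1+|y|)^{-n},\qquad y\le M,\quad|\epsilon|\le1 .
\]
\end{lemma}

\begin{proof}
For $w\ge-M$ and $\tau\in\R$,
\[
|\Ai^{(j)}(w+\tau)|\le C(1+|w|)^{-n}(1+|\tau|)^{n+j}.
\]
This follows from the decay of $\Ai^{(j)}$ at $+\infty$ when $|\tau|\le|w|/2$, and from its polynomial bound when $|\tau|>|w|/2$. Take $w=\xi-y$ and $\tau=\epsilon\sigma$, and note that $\xi+|y|\le|w|+2M$. Since $g$ is Schwartz, we may differentiate \eqref{kernel} under the integral sign to get
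\[
|\partial_y^j\partial_\epsilon^lF_{y,\epsilon}(\xi)|\le C(1+\xi+|y|)^{-n},\qquad\xi\ge0,\quad y\le M,\quad|\epsilon|\le1,
\]
for all $j,l,n$. As $\partial_\xi F_{y,\epsilon}=-\partial_yF_{y,\epsilon}$, we have $F_{y,\epsilon}\in\Sch_+$. By \eqref{norm1}, the map $(y,\epsilon)\mapsto F_{y,\epsilon}$ is smooth into $(\Sch_+,\|\cdot\|)$. This map and each of its derivatives have norm $O((1+|y|)^{-n})$ for $y\le M$. Lemma \ref{marlemma} and the chain rule finish the proof.
\end{proof}

\subsection{The expansion}
If $t\ge1$ and $x\le Mt^{1/3}$, then $0<\epsilon<1$ and $y\le M$. By \eqref{exact}, Lemma \ref{smooth} and Taylor's formula,
\[
u(x,t)=\sum_{j=1}^N\frac{\partial_\epsilon^{j-1}W(y,0)}{(j-1)!}\,\epsilon^j+O\big(\epsilon^{N+1}(1+|y|)^{-n}\big).
\]
This is \eqref{expansion}, with
\[
u_j(y)=\frac{\partial_\epsilon^{j-1}W(y,0)}{3^{j/3}(j-1)!}.
\]

Since $\int g=\rho(0)=(s,\bar s)$, we have $F_{y,0}(\xi)=(s,\bar s)\Ai(\xi-y)$. This is the kernel of the type (II) problem with $c=(s,\bar s)$, which is the problem defining $u_P$ in Lemma \ref{Plemma}. Hence Lemma \ref{RHlemma} gives
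\begin{equation}\label{W0}
W(y,0)=2i\,(m_1^P)_{13}=\frac{i\,u_P(y;s)}{\sqrt2},
\end{equation}
which is \eqref{u1}. Equation \eqref{PII} and the constancy of the phase are verified in Lemma \ref{Plemma}. \qed

\section{Proof of Theorem \ref{th3}}\label{th3sec}

\subsection{Jost solutions}
Define $Y$ by the equation for $X$ in \eqref{XS}, with $-\int_x^\infty$ replaced by $\int_{-\infty}^x$. For real $k$, both $Xe^{-ikx\Lambda}$ and $Ye^{-ikx\Lambda}$ solve $\psi_x=(-ik\Lambda+\U_0)\psi$. Since $\U_0$ is anti-Hermitian and traceless, and $\U_0=\mathcal A\overline{\U_0}\mathcal A$, it follows that
\begin{equation}\label{jost}
Y^\dagger Y=I,\quad\det Y=1,\quad X=Ye^{-ikx\hat\Lambda}S,\quad S(k)=\mathcal A\overline{S(-k)}\mathcal A .
\end{equation}

Let $J$ consist of the first two columns of $Y$ and the third column of $X$. The exponentials in the Volterra equations for these columns have modulus at most $1$ when $\im k\ge0$. The Neumann series therefore show that $J$ and $S_{33}$ are continuous for $\im k\ge0$ and analytic for $\im k>0$.

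The same series show that $J$ and $S$ are entire functions of the matrix potential $\U_0\in L^1$, bounded by $C\exp(C\|\U_0\|_{L^1})$. This holds uniformly in $x$ and $k$, with $\im k\ge0$ for $J$ and $k\in\R$ for $S$. By Cauchy's estimates, their derivatives with respect to $\U_0$ are bounded on bounded sets, with the same uniformity. We apply this to two families of potentials.

First, replacing $\U_0$ by $\U_0(\cdot+h)$ replaces $J(x,k)$ by $J(x+h,k)$ and $S_{13}$ by $e^{-2ikh}S_{13}$. Differentiating in $h$, we see that every $\partial_x^jJ$ and every $k^nS_{13}$ is bounded. Second, $S(k)$ equals the scattering matrix of the potential $e^{ikx\hat\Lambda}\U_0(x)$ at spectral parameter $0$. So every derivative of $S$ is bounded on $\R$. Interpolating between these bounds gives $S_{13}\in\Sch(\R)$.

The equation $ik[\Lambda,J]=\U_0J-J_x$ and its $x$-derivative show that $J^o$ and $J^o_x$ are $O(k^{-1})$, uniformly in $x$. The integral equations for $J^d$ and $S_{33}$, and the $(1,3)$ entry of the differential equation, then give
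\begin{equation}\label{largek}
J=I+O(k^{-1}),\qquad S_{33}=1+O(k^{-1}),\qquad 2ikJ_{13}=u_0+O(k^{-1})
\end{equation}
as $k\to\infty$ in $\im k\ge0$. Since $S_{33}$ has no zeros there, $1/S_{33}$ is bounded. Hence $\rho_1\in\Sch(\R)$.

\subsection{The initial condition}
For $\im k>0$, let $m=J\diag(1,1,1/S_{33})$. By \eqref{jost}, we have $\rho=(\overline{S_{13}},\overline{S_{23}})/\overline{S_{33}}$ and $m_+=Y\vu$, where $\vu$ is formed from $r=\rho e^{2ikx}$. Thus $\det m=1$ on $\R$, and hence throughout the upper half-plane.

For $\im k<0$, put $m(k)=(m(\bar k)^\dagger)^{-1}$. As $Y$ is unitary,
\[
m_-^{-1}m_+=m_+^\dagger m_+=\vu^\dagger\vu=v .
\]
Together with \eqref{largek}, this shows that $m$ solves the RH problem of Theorem \ref{th1} at $t=0$, and that $u(x,0)=u_0(x)$.

\subsection{Uniqueness}
Let $\tilde u$ be another solution with rapid decay and the same initial data. On bounded time intervals, $w=u-\tilde u$ satisfies
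\[
w_t=w_{xxx}+9|u|^2w_x+3u^2\bar w_x+O(|w|).
\]
Therefore
\[
\frac d{dt}\|w\|_{L^2}^2=\int_\R\Big(9|u|^2(|w|^2)_x+3\re\big(u^2(\bar w^2)_x\big)\Big)dx+O(\|w\|_{L^2}^2).
\]
After an integration by parts, the right-hand side is $O(\|w\|_{L^2}^2)$. Gronwall's inequality gives $w=0$. The asymptotics of $u$ follow from Theorem \ref{th2}. \qed

\appendix

\section{Modified Painlev\'e II transcendent}\label{app}

The RH problem in the next lemma is the one used to define $u_P$ in \cite[Lemma A.1]{HL}.

\begin{lemma}\label{Plemma}
Let $s\in\C$ and $y\in\R$. The RH problem of type (II) with $c=(s,\bar s)$ has a unique solution $m^P(y,z)=I+m_1^P(y)z^{-1}+O(z^{-2})$. The function
\[
u_P(y;s)=2\sqrt2\,\big(m_1^P(y)\big)_{13}
\]
is smooth in $y$, takes its values in $i\bar s\,\R$, and satisfies \eqref{PII}.
\end{lemma}

\begin{proof}
Lemma \ref{RHlemma} gives the first statement. Choose any $\rho_1\in\Sch(\R)$ with $\rho_1(0)=s$, and define $W$ by \eqref{exact}. By \eqref{W0}, we have $u_P=-i\sqrt2\,W(\cdot,0)$, and this is smooth by Lemma \ref{smooth}. It vanishes if $s=0$.

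Write $s=|s|e^{i\alpha}$ and let $D=\diag(e^{-i\alpha},e^{i\alpha},1)$. For the kernel $F=(s,\bar s)\Ai(\cdot-y)$, the matrix $D^{-1}\Omega D$ is real. By uniqueness in \eqref{mar}, so is $D^{-1}KD$. Hence $W(y,0)=e^{-i\alpha}w(y)$ with $w$ real, and $u_P(y;s)\in i\bar s\,\R$.

Now substitute $u=\epsilon W(\epsilon x,\epsilon)$ into \eqref{ss}. Since $d\epsilon/dt=-\epsilon^4$, we get
\[
W_{yyy}+(yW)_y+\epsilon W_\epsilon+6|W|^2W_y+3W(|W|^2)_y=0,\qquad 0<\epsilon\le1 .
\]
By Lemma \ref{smooth} we may let $\epsilon\to0$, which gives $(w''+yw+4w^3)'=0$. By the same lemma, $w$ and $w''$ decay rapidly as $y\to-\infty$. Thus $w''+yw+4w^3=0$. Since $|u_P|^2=2w^2$, this is \eqref{PII}.
\end{proof}

\end{document}
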